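\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\layer}[1]{\langle #1\rangle}

\title{Synthesis for monadic second-order logic\\ on data words with infinitely many processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reactive synthesis for systems that new processes may join at any time. Executions are data words, and specifications are monadic second-order sentences that see the order of events within each process. We prove that the winner of the synthesis game, and a winning program, can be computed when System and Environment each own infinitely many processes and share finitely many others. The same holds when each player may activate a finite but unannounced number of its own processes. In contrast, already for first-order logic without order, the problem is undecidable with infinitely many shared processes, and it is undecidable whether System wins with $n$ processes against $n$ for every $n$.
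\end{abstract}

\section{Introduction}

A server or an ad-hoc network is not told at start-up how many participants it will meet. New ones can appear at any moment, and an infinite execution may involve infinitely many of them. A single program has to be correct in all these situations. This paper asks when such a program can be derived automatically from a logical specification.

Over a finite alphabet this is Church's \emph{synthesis problem}~\cite{Church}. B\"uchi and Landweber~\cite{BL} solved it as a game in which System tries to satisfy the specification against an adversarial Environment. With unboundedly many participants, executions become \emph{data words}~\cite{BMSSD}, in which each action carries the identity of a process. Synthesis over data words is undecidable for most specification languages. Known decidable cases restrict one player to finitely many values~\cite{FP}, require the specification to be a deterministic register automaton~\cite{EFR}, or bound the number of identities that the program may store~\cite{EFR,EFK}.

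B\'erard, Bollig, Lehaut and Sznajder~\cite{BBLS} initiated the study of first-order specifications. Their logic $\FO[\sim]$ can test whether two events belong to the same process. Its synthesis problem is undecidable when the processes are shared by the players~\cite{BBLS}. Grange and Lehaut showed that it is decidable when the processes are partitioned between the players, and undecidable again once the global order of events is added~\cite{GL23}. They then turned to the relation $\lesssim$, which orders only the events of a same process, and proved decidability for a prefix fragment of $\FO[\lesssim]$~\cite{GL24}. That fragment cannot say that each occurrence of one action is followed by another.

These positive results decide whether System wins for \emph{some} finite numbers of processes, fixed before the execution starts, and the program they produce depends on those numbers. B\'erard et al.\ distinguish this setting from the \emph{dynamic} one, where an execution may involve infinitely many processes, and leave the latter open. To our knowledge it has remained open even for $\FO[\sim]$. The cutoff arguments of~\cite{BBLS,GL23,GL24} do not reach it. System can win against every finite number of processes and lose against infinitely many, and the winning conditions are topologically more complex than any $\omega$-regular language (Example~\ref{ex}).

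We settle the dynamic problem for the full monadic second-order logic $\MSO[\lesssim]$.
\begin{itemize}
\item Synthesis is decidable when both players own infinitely many processes and share finitely many more, and a winning program can be computed (Theorem~\ref{th:main}). No bound is put on the memory of programs. The case of a single shared process already contains Church's problem.
\item Synthesis is decidable when Environment activates finitely many processes of its own, without saying how many, and System must also make do with finitely many (Theorem~\ref{th:fin}).
\item With infinitely many shared processes, synthesis is undecidable for $\FO[\sim]$. So is the usual parameterized question, whether System wins for every $n$ when each player owns $n$ processes and none is shared (Theorem~\ref{th:undec}).
\end{itemize}

The method is to describe, by a finite term, everything that a player can do with its own processes, up to online translation. Our terms are a variant of Selivanov's iterated labelled posets~\cite{Sel}, interpreted with the limit operation that Duparc~\cite{Dup} and Kihara and Montalb\'an~\cite{KM} use to describe Wadge degrees. By~\cite{KM}, every Borel map with finite range has a description of this kind, but in general an infinite one, and no algorithm is provided. Finite computable descriptions are known for $\omega$-regular maps~\cite{Wag,Sel}, which covers one process. Our main technical result is that finite terms are effectively closed under running \emph{infinitely many} copies in parallel and counting their outcomes (Proposition~\ref{prop:power}). Its proof reuses an idea of Grange and Lehaut, that of hiding a ghost token in a crowd.

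Sections~\ref{sec:logic} and~\ref{sec:games} present the logic and the games, and Section~\ref{sec:terms} introduces terms. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:fin} and~\ref{sec:undec}, and Section~\ref{sec:concl} concludes.

\section{Monadic second-order logic on data words}\label{sec:logic}

\subsection{Data words and preliminaries}

Let $\Sigma_S$ and $\Sigma_E$ be disjoint finite sets of actions. An \emph{architecture} is a triple $(n_S,n_E,n_M)\in(\N\cup\{\omega\})^3$. It gives the sizes of three disjoint sets $\mathbb P_S$, $\mathbb P_E$, $\mathbb P_M$ of System, Environment and shared processes. The \emph{events} of player $X\in\{S,E\}$ are the elements of $\Sigma_X\times(\mathbb P_X\cup\mathbb P_M)$, and a \emph{data word} is a finite or infinite sequence of events. The \emph{class} of a process is the sequence of actions performed on it. A process is \emph{active} if its class is nonempty.

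As in~\cite{BBLS,GL24}, a data word is a structure with one element per position and one per process. It has a unary predicate for each action and for $\mathbb P_S,\mathbb P_E,\mathbb P_M$. The equivalence $\sim$ groups each process with its positions, and $x\lesssim y$ holds if $x\sim y$ and $x$ is an earlier position than $y$. The logics $\FO[\lesssim]$ and $\MSO[\lesssim]$ use this whole vocabulary, and $\FO[\sim]$ omits $\lesssim$. The structure is the disjoint union of its \emph{components}, one per process.

We use two classical results; see~\cite{Tho}. By the theorems of B\"uchi and McNaughton, MSO-definable sets of $\omega$-words are effectively $\omega$-regular. For a map $f$ with finitely many $\omega$-regular fibres, one can compute a deterministic automaton such that $f(x)$ depends only on the set $\Inf(x)$ of states visited infinitely often. By the theorem of B\"uchi and Landweber, in a game on a finite graph with an $\omega$-regular winning condition, one of the players has a finite-state winning strategy, which can be computed.

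\subsection{Counting types}

The next lemma is an instance of the composition method~\cite{She}.

\begin{lemma}\label{lem:count}
Given a sentence $\varphi$ of $\MSO[\lesssim]$, one can compute a finite set $T$ of MSO sentences, exactly one of which holds in each component, an integer $k\ge1$, and a set $\Acc\subseteq\{0,\dots,k\}^T$ with the following property. A data word, over any architecture, satisfies $\varphi$ if and only if $\Acc$ contains the vector that counts up to $k$ the components satisfying each sentence of $T$.
\end{lemma}

\begin{proof}
Use set variables only, and prove the statement for all formulas by induction, restricting the free variables to each component. Atomic formulas and Boolean connectives are immediate. Suppose that $T,k,\Acc$ have been found for $\psi$. Call $\chi\in T$ available in a component if $\exists Y\chi$ holds there. Then $\exists Y\psi$ holds if and only if one can pick an available formula in each component so that the resulting vector is in $\Acc$.

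This depends, computably, only on how many components have each set of available formulas, counted up to $k|T|$. Indeed, among $k|T|$ such components some formula is picked $k$ times, and any further components can pick it too. Conversely, a larger group can be cut down to size $k|T|$ by deleting only components whose pick remains represented $k$ times.
\end{proof}

We call the elements of $T$ \emph{types} and those of $V=\{0,\dots,k\}^T$ \emph{values}. Finite and infinite sums of values are taken coordinatewise and capped at $k$. The value of a process is the unit vector of its type. Thus $\varphi$ holds if and only if the values of all processes sum to an element of $\Acc$. We will use the following property.
\begin{equation}\label{eq:absorb}
\text{If a value occurs $k$ times in a sum, adding countably many copies of it changes nothing.}
\end{equation}

\section{Synthesis games}\label{sec:games}

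\subsection{Symmetric and standard games}

The \emph{synthesis game} for $\varphi$ on an architecture lasts infinitely many rounds. In each round Environment plays a finite, possibly empty, \emph{block} of its events, and then System does the same. A strategy maps the sequence of blocks played so far to the next block. System wins the play if the resulting data word satisfies $\varphi$. A player \emph{wins the game} if it has a winning strategy.

This corresponds to the symmetric game of~\cite{GL24}. In the \emph{standard} game of~\cite{BBLS,GL24}, a strategy $\sigma$ maps each finite data word to a proposed System event or to a pass. It must win on all its \emph{outcomes}. These are the data words $w$ such that each System event of $w$ is the proposal of $\sigma$ at that point, $\sigma$ passes on $w$ if $w$ is finite, and $w$ has infinitely many System events if $\sigma$ makes proposals on infinitely many prefixes. The equivalence proved in~\cite{GL24} extends as follows.

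\begin{lemma}\label{lem:standard}
Suppose that the winning condition depends only on the sequence of System events and the sequence of Environment events, and not on their interleaving. Then System wins the synthesis game if and only if it wins the standard game.
\end{lemma}

\begin{proof}
Given a standard strategy $\sigma$, System maintains a virtual data word. It appends the events of Environment's block one by one. After each of them, and once more at the end of the block, it appends the proposal of $\sigma$, if any. These proposals form System's block. The virtual word is an outcome of $\sigma$ with the same two sequences of events as the real play.

Given a strategy $\tau$ in the synthesis game, System maintains a queue of events and proposes its head. At each prefix where the queue is empty, System hands to $\tau$, as one block, the Environment events not yet handed over. If $\tau$ answers with a nonempty block, at once or after some further empty Environment blocks, System plays these virtual rounds and queues the answer. Otherwise it plays only the first virtual round and passes. In an outcome every queued event is executed, so every Environment event is handed over. The virtual play, completed by empty rounds if it is finite, follows $\tau$ and has the same two sequences of events.
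\end{proof}

All our results therefore also hold for the standard game whenever $n_M=0$ or $\varphi\in\FO[\sim]$.

\subsection{Unboundedly many processes}

On the architecture $(\omega,\omega,n_M)$, both players may activate fresh processes forever. We also consider the \emph{finitary game} for $\varphi$, played on $(\omega,\omega,0)$. There System wins a play if infinitely many Environment processes are active, or if only finitely many processes are active altogether and $\varphi$ holds. A winning strategy is a single program that copes with any finite number of participants, without ever learning that the last one has arrived. If desired, $\varphi$ can be relativized to the active processes.

\begin{example}\label{ex}
Let $n_M=0$. Let $\alpha$ say that some Environment process acts infinitely often. Let $\beta$ say that some System process is active and that all active System processes act infinitely often. Both are expressible in $\FO[\lesssim]$. Take $\varphi=(\alpha\leftrightarrow\beta)$.

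System wins the finitary game, and wins on every architecture with $n_S\ge1$ and $n_E$ finite: it acts on one fixed process after each nonempty block. But it does not win on $(\omega,\omega,0)$. There $\alpha$ defines a $\mathbf\Sigma^0_3$-complete set~\cite[Section~23.A]{Kec}, which a winning strategy would reduce continuously to the $\mathbf\Pi^0_2$ set defined by $\beta$. Recall that $\omega$-regular languages are only Boolean combinations of $\mathbf\Pi^0_2$ sets.
\end{example}

\section{Boards and terms}\label{sec:terms}

\subsection{Transductions and limits}

We work with infinite words over countable alphabets. A tuple or a sequence of infinite words is identified with a single word by a fixed interleaving. A map $\theta$ from a set of infinite words to infinite words is a \emph{transduction} if some algorithm, reading $x$ letter by letter, writes $\theta(x)$ letter by letter. For an arbitrary finite word $u$, let $\theta^*(u)$ be what the algorithm writes within $|u|$ steps on input $u$. Then $\theta^*$ is total, computable, and monotone for the prefix order. Whenever we assert that a transduction exists, the proof constructs its algorithm.

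A sequence $(u_n)$ of finite words, called \emph{guesses}, \emph{converges} to $x$ if each prefix of $x$ is a prefix of almost all $u_n$. We then write $u_n\to x$. The second item below is the ``true stages'' argument of computability theory.

\begin{lemma}\label{lem:guess}
Let $u_n\to x$.
\begin{enumerate}
\item If $\theta$ is a transduction defined at $x$, then $\theta^*(u_n)\to\theta(x)$.
\item Let $v_n$ be the longest common prefix of $u_{n-1}$ and $u_n$, with $v_0$ empty. Then $v_n\to x$, and infinitely many $v_n$ are prefixes of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the last claim is not immediate. Let $l_n$ be the length of the longest common prefix of $u_n$ and $x$. As $l_n$ tends to infinity, $l_n>l_{n-1}$ infinitely often. For such $n$, the word $v_n$ is the prefix of $x$ of length $l_{n-1}$.
\end{proof}

A map $\xi$ is a \emph{limit} if some transduction sends each $w$ in its domain to a sequence of guesses converging to $\xi(w)$. It is a \emph{double limit} if some limit does so. Both classes are closed under pairing and, by Lemma~\ref{lem:guess}, under composition with transductions on either side.

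\subsection{Terms}

A \emph{board} is a map $f$ from a nonempty set of infinite words, its \emph{runs}, to $V$. We write $f\le g$ if $f=g\circ\theta$ for some transduction $\theta$ from runs of $f$ to runs of $g$. We write $f\equiv g$ if $f\le g\le f$. This is an effective form of Wadge equivalence. We need three operations, all monotone for $\le$.
\begin{itemize}
\item A run of $f\oplus g$ is a letter selecting $f$ or $g$, followed by a run of that board, whose value it takes.
\item A run of $f+g$ is a pair $(x,y)$ of runs, with value $f(x)+g(y)$. We write $n\cdot f$ for the sum of $n$ copies of $f$.
\item A run of $f^\omega$ is a sequence $(x^i)_{i\in\N}$ of runs of $f$, with value $\sum_i f(x^i)$.
\end{itemize}

For $X\in\{S,E\}$, let $f_X$ map each word of $(\Sigma_X\cup\{\#\})^\omega$ to the value of a process of $\mathbb P_X$ whose class is that word with all $\#$ erased. The \emph{private board} $F_X$ is $n_X\cdot f_X$ if $n_X$ is finite, and $f_X^\omega$ otherwise. A transduction turns the blocks of player $X$ into a run of $F_X$, by adding a $\#$ to each class in each round. Conversely, $X$ can \emph{execute} any transduction from the opponent's blocks to runs of $F_X$, by playing in each round the newly written actions. Delays are harmless, since blocks may be empty.

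Let $(P,\preceq)$ be a finite nonempty poset, whose elements we call \emph{locations}, and let $(g_p)_{p\in P}$ be boards. The \emph{layer} $\layer{P,g}$ with \emph{labels} $g_p$ is the following board. Its runs are the sequences $(p_n,u_n)_{n\in\N}$ such that $p_0\preceq p_1\preceq\cdots$ and, if $p$ denotes the eventual value of $p_n$, the guesses $u_n$ converge to a run $x$ of $g_p$. We call $(p,x)$ the \emph{limit data} of the run. Its value is $g_p(x)$. We picture a token that starts anywhere in $P$ and moves upward. Moves are irrevocable, whereas guesses can be revised.

A \emph{term of rank $0$} is a nonempty set $D\subseteq V$, seen as the board that maps the constant word $ddd\cdots$ to $d$, for each $d\in D$. A \emph{term of rank $r+1$} is a layer whose labels are terms of rank $r$. Terms are finite objects.

Reductions to a layer will follow one pattern.

\begin{lemma}\label{lem:into}
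Suppose that a transduction maps each input $w$ to a nondecreasing sequence in $P$ with eventual value $p(w)$, and that $\delta$ is a limit. For each $p$, let $\theta_p$ be a transduction from $\{\delta(w):p(w)=p\}$ to runs of $g_p$. Then some transduction maps each $w$ to a run of $\layer{P,g}$ with limit data $(p(w),\theta_{p(w)}(\delta(w)))$.
\end{lemma}

\begin{proof}
Write $(p_n,\theta^*_{p_n}(u_n))_n$, where $(p_n)$ is the given sequence and $u_n\to\delta(w)$.
\end{proof}

In particular, replacing labels by equivalent boards yields an equivalent layer.

\begin{lemma}\label{lem:finite}
Given terms $f,f'$ of rank $r$, one can compute terms of rank $r$ equivalent to $f\oplus f'$ and to $f+f'$, and a term of rank $r+1$ equivalent to $f$.
\end{lemma}

\begin{proof}
For sets $D,D'$, take respectively $D\cup D'$, the sumset $D+D'$, and the antichain $D$ with $d$ labelled by $\{d\}$. For layers $\layer{P,g}$ and $\layer{P',g'}$, use induction. Take respectively the disjoint union, the product poset with labels $g_p+g'_{p'}$, and $P$ with the rank of each label raised.
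\end{proof}

\subsection{One process is a term of rank two}

The following lemma is the analysis of Muller automata by Wagner~\cite{Wag} and Selivanov~\cite{Sel}. We prove it in the form we need.

\begin{lemma}\label{lem:regular}
One can compute a term of rank $2$ equivalent to $f_X$.
\end{lemma}

\begin{proof}
Take a deterministic automaton, all of whose states are reachable, such that $f_X(x)=\val(\Inf(x))$ for some map $\val$. A \emph{loop} is the set of states of a nonempty closed path. Let $P$ be the set of maximal loops, ordered by reachability. For $p\in P$, let $Q_p$ be the set of loops included in $p$, with $L\preceq L'$ if $L\supseteq L'$. Let $g_p$ be the layer on $Q_p$ in which $L$ is labelled by $\{\val(L)\}$. We show that $f_X\equiv\layer{P,g}$.

Given $x$, the maximal loops visited by the automaton form a nondecreasing sequence, with eventual value $p$. Let $L_i$ be the strongly connected component containing $\Inf(x)$ in the subgraph induced by the states visited from time $i$ on. Then $p\supseteq L_0\supseteq L_1\supseteq\cdots$, and $L_i=\Inf(x)$ for large $i$. The map $x\mapsto(L_i)_i$ is a limit: at time $n$, guess for $L_i$ the component of the current state among the states visited at times $i,\dots,n$. A transduction turns $(L_i)_i$ into a run of $g_p$ with value $f_X(x)$, by pairing $L_i$ with the letter $\val(L_i)$ repeated $i$ times. Lemma~\ref{lem:into} gives $f_X\le\layer{P,g}$.

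Conversely, let $(p_n,u_n)_n$ be a run. Its guesses converge to a run whose locations $L_0\supseteq L_1\supseteq\cdots$ have an eventual value $L$. Keep only the locations in $u_n$, and let $u'_n$ be the longest prefix of the result that is a nondecreasing word over $Q_{p_n}$. Then $u'_n\to(L_i)_i$. Let $K_n$ be the last letter of the longest common prefix of $u'_{n-1}$ and $u'_n$, or $p_n$ if there is no such letter. At step $n$, write letters that lead the automaton into $K_n$ and then through all of $K_n$ without leaving it. This is possible because $K_n\subseteq p_n$. If one of $K_{n-1},K_n$ includes the other, stay within the larger one throughout the step.

For large $n$, both $K_n$ and $K_{n+1}$ occur in $u'_n$, so one includes the other. By Lemma~\ref{lem:guess}, $K_n\subseteq L$ for almost all $n$ and $K_n=L$ for infinitely many $n$. Hence the word $x$ that we write satisfies $\Inf(x)=L$.
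\end{proof}

\section{Solving the synthesis problem with infinitely many processes}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{th:main}
Given a sentence of $\MSO[\lesssim]$ and an architecture with $n_S,n_E\in\N\cup\{\omega\}$ and $n_M\in\N$, one can compute which player wins the synthesis game, together with a program implementing a winning strategy.
\end{theorem}

Sections~\ref{sec:ghost} and~\ref{sec:power} compute terms for the private boards. Section~\ref{sec:solve} solves the game between two terms, and Section~\ref{sec:shared} adds the shared processes.

\subsection{A crowd can hide a ghost}\label{sec:ghost}

We begin with a counting argument similar to those of~\cite{GL23,GL24}. Fix a finite poset $P$ and an integer $e\ge1$. Working down from the maximal elements, define
\[
N_q=e+\sum_{q'\succ q}N_{q'},\qquad\text{and let}\qquad N=\sum_{q\in P}N_q.
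\]
Consider tokens on $P$. At each step, some tokens move upward and finitely many new ones may appear. The \emph{crowded set} $U_n$ consists of the locations $p$ such that some $q\succeq p$ has held at least $N_q$ tokens at some step up to $n$. It is downward closed and grows with $n$, and we let $U$ be its eventual value. At step $n$, each $q\notin U_n$ holds fewer than $N_q$ tokens. In particular $U_n\neq\emptyset$ as soon as there are $N$ tokens.

\begin{lemma}\label{lem:crowd}
Each maximal element of $U_n$ holds at least $e$ tokens at step $n$. Each maximal element of $U$ is the final location of at least $e$ tokens.
\end{lemma}

\begin{proof}
A maximal element $q$ of $U_n$ has itself held $N_q$ tokens at some point. At step $n$, each of these tokens is on $q$ or on some $q'\succ q$. Such a $q'$ is outside $U_n$ and holds fewer than $N_{q'}$ tokens, so at least $e$ of them are still on $q$. If $q$ is maximal in $U$, this applies to the same $N_q$ tokens at all later steps, and a token that leaves $q$ never returns.
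\end{proof}

\begin{lemma}\label{lem:ghost}
For each term $f$ one can compute an integer $e$ and a transduction $\gamma$, from $e$-tuples of runs of $f$ to runs of $f$, such that $f(\gamma(x^1,\dots,x^e))=f(x^i)$ for at least $k$ indices $i$.
\end{lemma}

\begin{proof}
If an integer works, so does every larger one. For a set $D$, take $e=k|D|$ and copy a most frequent input.

Let $f=\layer{P,g}$. By induction, some integer $e'$ works for all labels $g_q$, with transductions $\gamma_q$. Let $e$ be the number $N$ defined above for $P$ and $e'$, and view the $e$ input runs as tokens. Then $U_0\neq\emptyset$, so we can choose online $q_0\preceq q_1\preceq\cdots$ with $q_n$ maximal in $U_n$. By Lemma~\ref{lem:crowd}, the eventual value $q$ is the final location of at least $e'$ inputs. Apply Lemma~\ref{lem:into}, where $\delta$ is the tuple of the limit data of the inputs, and $\theta_q$ applies $\gamma_q$ to the first $e'$ of them with location $q$.
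\end{proof}

We call $\gamma(x^1,\dots,x^e)$ the \emph{ghost} of the tuple. By~\eqref{eq:absorb}, any number of copies of the ghost can be added to the tuple without changing the sum.

\subsection{Infinitely many tokens cost one more rank}\label{sec:power}

A player with infinitely many tokens can undo a move, by abandoning a token and starting again with a fresh one. The abandoned token still counts, but it is invisible if it can reach a crowd and follow its ghost. Hence moves inside the crowded set are as revocable as guesses. The only irrevocable information is the crowded set and the boundedly many tokens outside it.

\begin{proposition}\label{prop:power}
Given a term $f$ of rank $r$, one can compute a term of rank $r+1$ equivalent to $f^\omega$.
\end{proposition}

\begin{proof}
We use induction on $r$. For a set $D$, let $P$ consist of the finite sums $s$ of elements of $D$ such that $s+d=s$ for some $d\in D$. Put $s\preceq s'$ if $s'$ is obtained from $s$ by adding elements of $D$, and label $s$ by $\{s\}$. Given a run of $D^\omega$, almost all its partial sums lie in $P$, and following those that do gives $D^\omega\le\layer{P,(\{s\})_s}$. Conversely, on reading a location $s$, add summands that bring the partial sum to $s$, and then one summand $d$ with $s+d=s$.

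Now let $f=\layer{P,g}$. Take $e$ and $(\gamma_q)_{q\in P}$ from Lemma~\ref{lem:ghost} for the labels $g_q$, and define $N_q$ from $P$ and $e$.

\medskip\noindent\emph{The new layer.}
Let $\widehat P$ be the finite set of pairs $(U,m)$, where $U\subseteq P$ is nonempty and downward closed, and $m$ is a multiset over $P\setminus U$ with $m(q)<N_q$ for all $q$. Put $(U,m)\preceq(U',m')$ if $U\subseteq U'$ and the elements of $m$ outside $U'$ can be matched injectively with elements of $m'$ weakly above them. This relation is transitive, because the complements of the sets $U$ are upward closed. Fix a positive, strictly increasing function on $P$, and call its sum over $m$ the \emph{weight} of $m$. If $(U,m)\preceq(U,m')$ and $m\ne m'$, then $m'$ has larger weight. So $\preceq$ is a partial order.

For $s=(U,m)\in\widehat P$, let $\max U$ be the set of maximal elements of $U$, and put
\[
G_s=\sum_{q\notin U}m(q)\cdot g_q\;+\sum_{q\in\max U}e\cdot g_q\;+\;\Big(\bigoplus_{p\in U}g_p\Big)^{\omega}.
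\]
By the induction hypothesis and Lemma~\ref{lem:finite}, $G_s$ is effectively equivalent to a term of rank $r$. It remains to prove that $f^\omega\equiv\layer{\widehat P,G}$.

We view a run of $G_s$ as an infinite list of \emph{jobs} $(\ell_j,y_j)$, where $\ell_j\in P$ and $y_j$ is a run of $g_{\ell_j}$. Its value is $\sum_j g_{\ell_j}(y_j)$. The jobs of the first two summands have \emph{prescribed} locations, and the others have arbitrary locations in $U$. The jobs of the first summand are \emph{outer}, and all the others are \emph{inner}.

\medskip\noindent\emph{Proof that $f^\omega\le\layer{\widehat P,G}$.}
View the $i$-th input run as a token that appears at step $i$ and that, at each step $n\ge i$, occupies the $n$-th location of that run. Let $U_n$ be the crowded set, and let $m_n$ be the multiset of the locations of the tokens outside $U_n$. From some step on $U_n\ne\emptyset$, and the pairs $(U_n,m_n)$ then form a nondecreasing sequence in $\widehat P$. Let $s=(U,m)$ be its eventual value.

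Once $s$ is reached, no token moves or arrives outside $U$, as this would increase the weight. So each $q\notin U$ is the final location of exactly $m(q)$ tokens. By Lemma~\ref{lem:crowd}, each $q\in\max U$ is the final location of at least $e$ tokens.

The sequence $(p^i,x^i)_{i\in\N}$ of all limit data is a limit of the input. Let $\theta_s$ scan this sequence. It uses $(p^i,x^i)$ for an unfilled job with prescribed location $p^i$ if there is one, and for the next unprescribed job otherwise. By the previous paragraph, the result is a run of $G_s$, and its value is that of the input. Lemma~\ref{lem:into} concludes.

\medskip\noindent\emph{Proof that $\layer{\widehat P,G}\le f^\omega$.}
Let $(s_n,u_n)_n$ be a run, with $s_n=(U_n,m_n)$ and limit data $(s,y)$, where $s=(U,m)$ and $y=(\ell_j,y_j)_j$. For $q\in\max U$, let $z_q$ be the ghost, under $\gamma_q$, of the $e$ jobs prescribed at $q$.

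At step $n$ we read $u_n$ as a prefix of a run of $G_{s_n}$. This provides a guessed location for finitely many jobs, including the prescribed ones. It also provides a possibly empty guess for each $y_j$ and, through $\gamma_q^*$, a guess for the ghost at each $q\in\max U_n$. Since $s_n=s$ for large $n$, the guessed location of job $j$ is eventually $\ell_j$, and the other guesses converge to $y_j$ and $z_q$.

We create tokens as we go, and each writes one component of the output. At any time, a token is either \emph{assigned} to a job or \emph{retired}, and retirement is permanent. After step $n$, the tokens outside $U_n$ are exactly those assigned to the outer jobs of $s_n$, one at the location of each. Step $n$ has four parts.
\begin{enumerate}
\item If $n=0$ or $s_n\neq s_{n-1}$, all tokens in $U_n$ retire. The remaining tokens move along a matching that witnesses $s_{n-1}\preceq s_n$, and are assigned to the corresponding outer jobs of $s_n$. Each other outer job receives a new token at its location.
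\item A token assigned to an inner job retires, unless it stands on the guessed location of that job. Then each inner job that has no token, and whose guessed location is in $U_n$, receives a new token at that location.
\item Each retired token, which lies in $U_n$, moves to a maximal element of $U_n$ weakly above it.
\item Each token writes its location and a guess. This is the guess for $y_j$ if the token is assigned to job $j$, and the guess for the ghost at $q$ if it is retired on $q$.
\end{enumerate}
Tokens only move upward. Once $s_n$ and the guessed location of job $j$ have stabilized, that job keeps the same token forever. This token writes a run of $f$ with limit data $(\ell_j,y_j)$. In particular, infinitely many tokens are created. Every other token retires, settles on some $q\in\max U$, and writes a run with limit data $(q,z_q)$. Listing the tokens in order of creation thus gives a run of $f^\omega$.

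The value of this run is $G_s(y)$ plus countably many summands $g_q(z_q)$. By Lemma~\ref{lem:ghost}, each $g_q(z_q)$ already occurs $k$ times among the values of the jobs. By~\eqref{eq:absorb}, the total is $G_s(y)$.
\end{proof}

With Lemmas~\ref{lem:finite} and~\ref{lem:regular}, we obtain terms of rank $3$ equivalent to $F_E$ and $F_S$.

\subsection{Solving the game between two terms}\label{sec:solve}

Let $f$ and $g$ be boards, for Environment and System respectively, and let $R$ be a binary relation on values. A \emph{response for System} is a transduction $\theta$ from runs of $f$ to runs of $g$ such that $R(f(x),g(\theta(x)))$ holds for all $x$. A \emph{response for Environment} is a transduction $\eta$ from runs of $g$ to runs of $f$ such that $R(f(\eta(y)),g(y))$ fails for all $y$. To \emph{solve} $(f,g,R)$ is to compute a player and a response for that player. By composition, a solution carries over to equivalent boards.

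\begin{lemma}\label{lem:solve}
From solutions of all triples $(f_p,g_q,R)$, one can compute a solution of $(\layer{P,f},\layer{Q,g},R)$. Hence $(f,g,R)$ can be solved for any two terms $f,g$ of the same rank.
\end{lemma}

\begin{proof}
Consider the game in which Environment and System alternately choose $p_0,q_0,p_1,q_1,\dots$, with both sequences nondecreasing. If $(p,q)$ is the eventual pair, the winner is the player for whom $(f_p,g_q,R)$ was solved, say with response $\theta_{p,q}$. This game is finite and $\omega$-regular, so we can compute a winning strategy for one player. If it is System, its response maps $(p_n,u_n)_n$ to $(q_n,\theta^*_{p_n,q_n}(u_n))_n$, where the $q_n$ are chosen by the strategy. If it is Environment, its response maps $(q_n,u_n)_n$ to $(p_n,\theta^*_{p_n,q_n}(u_n))_n$ in the same way.

For sets $D,D'$, either every $d\in D$ is related by $R$ to some $d'\in D'$, and System has a response, or some $d$ is not, and Environment has a constant response. The second claim follows by induction.
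\end{proof}

If $n_M=0$, solve $(F_E,F_S,R)$, where $R(a,b)$ means $a+b\in\Acc$. Executing the response is a winning strategy. This proves Theorem~\ref{th:main} without shared processes.

\subsection{Adding shared processes}\label{sec:shared}

On shared processes the players cannot delay their moves at will. We therefore merge these processes with the two outer layers of each term into one finite game.

Let $f=\layer{P,g}$ with $g_p=\layer{Q_p,(h_{p,q})_q}$. A \emph{signal} for $f$ is a sequence $(p_n,c_n)_n$ such that $(p_n)$ is nondecreasing in $P$, each $c_n$ is a nonempty strictly increasing word over $Q_{p_n}$, and the first letter of $c_n$ is eventually constant. Let $p$ be the eventual value of $p_n$, and let $q$ be the last letter of the longest word that is a prefix of almost all $c_n$. The pair $(p,q)$ is the \emph{target} of the signal. The signals with a given target form an $\omega$-regular language over a finite alphabet.

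\begin{lemma}\label{lem:signal}
\begin{enumerate}
\item There are a transduction $\alpha$ from runs of $f$ to signals and a double limit $\xi$ such that $f(x)=h_\lambda(\xi(x))$, where $\lambda$ is the target of $\alpha(x)$.
\item Let $\beta$ be a transduction and $\zeta$ a double limit such that, for each input $w$, $\beta(w)$ is a signal with some target $\mu$ and $\zeta(w)$ is a run of $h_\mu$. Then some transduction maps each $w$ to a run of $f$ with value $h_\mu(\zeta(w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x=(p_n,u_n)_n$ with $u_n\to(q_i,z_i)_i$. Let $\xi(x)$ be the word to which $(z_i)$ converges; this is a double limit. Keep only the locations in $u_n$, and let $u'_n$ be the longest prefix of the result that is nondecreasing over $Q_{p_n}$. Let $c_n$ be the longest common prefix of $u'_{n-1}$ and $u'_n$ with repetitions removed, or any letter of $Q_{p_n}$ if that prefix is empty. Let $c$ be $(q_i)_i$ with repetitions removed. By Lemma~\ref{lem:guess}, $c$ is a prefix of almost all $c_n$ and equals infinitely many of them. So $\alpha(x)=(p_n,c_n)_n$ is a signal with the required target.

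(2) Let $\beta(w)=(p_n,c_n)_n$ have target $(p,q)$, and let $c^{(i)}$ be the longest common prefix of all $c_n$ with $n\ge i$. The map $w\mapsto(c^{(i)})_i$ is a limit. These words increase for the prefix order, and eventually equal the word that defines $q$. Dropping the empty ones and taking last letters gives a nondecreasing sequence $(q_i)$ in $Q_p$ with eventual value $q$. By assumption, some sequence $(z_i)$ converging to $\zeta(w)$ is also a limit of $w$. So $(q_i,z_i)_i$ is a limit of $w$, and it is a run of $g_p$ with the required value. Apply Lemma~\ref{lem:into}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute terms of rank $3$ for $F_E$ and $F_S$. Let $h^E_\lambda$ and $h^S_\mu$ be their subterms of rank $1$, indexed by targets. For $v\in V$, let $R_v(a,b)$ mean $v+a+b\in\Acc$. Solve all triples $(h^E_\lambda,h^S_\mu,R_v)$ by Lemma~\ref{lem:solve}.

Define a game $H$ as follows. In each round, Environment and then System plays a block of events on shared processes, followed by either a pass or one letter of its signal alphabet. Blocks are spelled out letter by letter, and a player who never ends a block loses. Let $v$ be the sum of the values of the shared processes. System wins in two cases:
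\begin{itemize}
\item Environment's letters do not form a signal; or
\item both players' letters form signals, with targets $\lambda$ and $\mu$, and $(h^E_\lambda,h^S_\mu,R_v)$ was solved for System.
\end{itemize}
Since $n_M$ is finite, $H$ is a finite $\omega$-regular game. Compute its winner and a finite-state winning strategy $\sigma$. Whoever the winner is, $\sigma$ has this property: if the opponent produces a signal, then so does the winner, and the resulting triple was solved for the winner. Only this property is used below, so we describe the case where System wins $H$.

Let $w$ be the sequence of Environment's blocks in the synthesis game. System translates the events on $\mathbb P_E$ into a run $x$ of Environment's term with the same value. It simulates a play of $H$ in which Environment plays its actual shared events, and plays the letters of $\alpha(x)$ one at a time as they become available. On the shared processes, System plays what $\sigma$ prescribes.

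As $\alpha(x)$ is a signal, with target $\lambda$, the strategy $\sigma$ produces a signal $\beta(w)$, with target $\mu$, and System has a response $\theta_{v,\lambda,\mu}$ for $(h^E_\lambda,h^S_\mu,R_v)$. The play of $H$ is a transduction of $w$, and $(v,\lambda,\mu)$ is determined by the set $\Inf$ of a deterministic automaton reading this play. That set is $\lim_i\lim_n S_{i,n}$, where $S_{i,n}$ is the set of states visited at times $i,\dots,n$. So $(v,\lambda,\mu)$, coded as a constant word, is a double limit of $w$. Hence so is
\[
\zeta(w)=\theta_{v,\lambda,\mu}(\xi(x)).
\]
By Lemma~\ref{lem:signal}, some transduction maps $w$ to a run of System's term, and thus of $F_S$, with value $h^S_\mu(\zeta(w))$. System executes it on $\mathbb P_S$. The values of all processes then sum to $v+h^E_\lambda(\xi(x))+h^S_\mu(\zeta(w))$. This lies in $\Acc$ because $\theta_{v,\lambda,\mu}$ is a response.
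\end{proof}

\begin{remark}
The theorem extends to nested data. Index each player's processes by $\N^d$, and add for each $i<d$ the equivalence ``same owner and same first $i$ coordinates''. A group is the disjoint union of its subgroups, apart from relations that hold everywhere in it. The proof of Lemma~\ref{lem:count} therefore applies at each level. The private boards are then obtained from $\omega$-regular ones by applying $d$ times the operation $f\mapsto f^\omega$, each time followed by a renaming of values. By Proposition~\ref{prop:power} they are equivalent to terms of rank $d+2$, and the rest of the proof is unchanged.
\end{remark}

\section{Finitely many processes, in unknown number}\label{sec:fin}

\begin{theorem}\label{th:fin}
Given a sentence of $\MSO[\lesssim]$, one can compute which player wins the finitary game, together with a program implementing a winning strategy.
\end{theorem}

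A player never learns how many processes the opponent will activate, but it can guess this number correctly in the limit. Below the outer layer, the game thus becomes one in which numbers of tokens are announced.

Add a new value $\bot$, which stands for infinitely many active processes. Let $\iota_X$ be the total value of infinitely many inactive processes of player $X$. Let $R(a,b)$ hold if $a=\bot$, or if $a,b\ne\bot$ and $\iota_E+\iota_S+a+b\in\Acc$. Layers, responses, Lemma~\ref{lem:into} and Lemma~\ref{lem:solve} make no use of sums, so they remain available.

\subsection{The number of processes is announced in the limit}

Fix a player $X$, and let $f=\layer{P,g}$ be the term built for $f_X$ in Lemma~\ref{lem:regular}. Define $\widehat P$ as in Proposition~\ref{prop:power}, now allowing $U=\emptyset$. For $s=(U,m)$, define a board $G'_s$ with two kinds of runs. The word $\#^\omega$ is a run with value $\bot$. Every other run consists of finitely many $\#$, then one letter \emph{announcing} the locations of a finite list of jobs, and then runs for these jobs. The list consists of the prescribed jobs of $s$ and any finite number of further jobs in $U$. The value is the sum of the values of the jobs. Let $B_X=\layer{\widehat P,G'}$.

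\begin{lemma}\label{lem:announce}
\begin{enumerate}
\item Some transduction maps each sequence of blocks of $X$ to a run of $B_X$. Its value is $\bot$ if infinitely many processes are active, and the total value of the active processes otherwise.
\item Some transduction maps each run of $B_X$ to a sequence of blocks of $X$. If the run has value $b\neq\bot$, then finitely many processes are active, and the total value of $\mathbb P_X$ is $\iota_X+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adapt the two reductions of Proposition~\ref{prop:power}.

(1) Translate each process into a run of $f$, but let its token appear only when the process becomes active. Extend the limit data by recording, for each $j$, the finite set of processes active by round $j$, and whether this set is final. The extended data are still a limit. The transduction $\theta_s$ writes $\#$ until it finds a $j$ whose set is final. It then sorts the active processes into jobs as before, announces their locations, and copies their runs.

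(2) Run the four-part construction. The inner jobs at step $n$ are now those announced in $u_n$, and there are none if $u_n$ contains no announcement valid for $s_n$. Pass the word of the $i$-th token through the reduction $f\le f_X$, and play the result on the $i$-th process. Each step is a finite computation, so this yields a sequence of blocks for every run. If $b\neq\bot$, then $s_n$ and the announcement in $u_n$ are eventually constant, so finitely many tokens are created. As before, each writes a run of $f$, and their values sum to $b$.
\end{proof}

By Lemma~\ref{lem:announce}, a response for $(B_E,B_S,R)$ yields a winning strategy in the finitary game. Indeed, a response for Environment never produces $\bot$, and a response for System produces $\bot$ only when Environment has already lost by doing so. By Lemma~\ref{lem:solve}, it remains to solve $(G'_s,G'_t,R)$ for each label $G'_s$ of $B_E$ and each label $G'_t$ of $B_S$.

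\subsection{Large piles can be treated as infinite}

Let $Q$ be the disjoint union of the posets $Q_p$ of Lemma~\ref{lem:regular}. The least element of $Q_p$ is $p$, and its labels are singletons. So a run of $g_p$ amounts to a token that starts on $p$ and moves upward in $Q$.

A \emph{configuration} is a finite multiset $x$ over $Q$. Its value is $\val(x)=\sum_q x(q)\val(q)$. We write $x\Rightarrow x'$ if $x'$ arises by moving tokens of $x$ weakly upward. Let $m_0$ be the multiset of prescribed locations of $s=(U,m)$. A configuration is \emph{initial} if it is at least $m_0$ on $U$ and equal to $m_0$ elsewhere. After its announcement, a run of $G'_s$ amounts to a \emph{history} $x_0\Rightarrow x_1\Rightarrow\cdots$ with $x_0$ initial, and its value is that of the final configuration.

We abstract large piles of tokens by $\infty$, in the manner of Karp and Miller~\cite{KaM}.

\begin{lemma}\label{lem:pool}
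One can compute a finite graph $\Gamma_s$, with initial vertices and with a value and a self-loop at each vertex, such that:
\begin{enumerate}
\item each history $x_0\Rightarrow x_1\Rightarrow\cdots$ can be followed step by step by a path $a_0,a_1,\dots$ from an initial vertex, with $\val(a_n)=\val(x_n)$;
\item for each initial vertex $a_0$ and each $r$, one can compute an initial $x_0$ such that each path $a_0,\dots,a_r$ can be followed step by step by $x_0\Rightarrow\cdots\Rightarrow x_r$, with $\val(x_n)=\val(a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $N_q$ and $N$ as in Section~\ref{sec:ghost}, for the poset $Q$ and $e=k$. Put $K=|m_0|+2N$. The vertices are the maps $a:Q\to\{0,\dots,K\}\cup\{\infty\}$. Values and initial vertices are defined as for configurations. There is an edge from $a$ to $a'$ if some matrix $(\phi(q,q'))_{q\preceq q'}$ over $\{0,\dots,K\}\cup\{\infty\}$ has row sums $a$ and column sums $a'$.

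(1) Let $U_n\subseteq Q$ be the crowded sets of the history. Put
\[
\Omega_0=\{q\in U: x_0(q)\ge N_q\},\qquad
\Omega_{n+1}=\{q\in Z_n\cap U_{n+1}: x_{n+1}(q)\ge k\},
\]
where $Z_n$ is the upward closure of $\Omega_n$. Note that $\Omega_n\subseteq U_n$. Let $a_n$ be $\infty$ on $\Omega_n$ and agree with $x_n$ elsewhere. Then $a_0$ is initial, and $\val(a_n)=\val(x_n)$ by~\eqref{eq:absorb}.

We check that the finite entries of $a_n$ are at most $K$. At step $0$, at most $|m_0|+N$ tokens lie outside $\Omega_0$. At step $n+1$, each $q\in Z_n\setminus\Omega_{n+1}$ holds fewer than $N_q$ tokens. The sets $Z_n$ decrease, and no token can move out of an upward closed set. So the number of tokens outside $Z_n$ grows only when a location $q$ drops out of $Z_n$, and then by less than $N_q$. It therefore never exceeds $K$.

To obtain an edge from $a_n$ to $a_{n+1}$, take the matrix of the actual moves, and put $\infty$ in every entry $q\preceq q'$ with $q\in\Omega_n$ and $q'\in\Omega_{n+1}$. Each column of $\Omega_{n+1}$ receives such an entry by definition. So does each row $q\in\Omega_n$: it lies below a maximal element of $U_{n+1}$, which belongs to $\Omega_{n+1}$ by Lemma~\ref{lem:crowd}. The other rows and columns are unchanged.

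(2) Say that $x$ \emph{realizes $a$ at level $l$} if $x(q)=a(q)$ where $a(q)$ is finite, and $x(q)\ge l$ elsewhere. Suppose that $x$ realizes $a$ at level $|Q|(l+K)$, and that $\phi$ witnesses an edge from $a$ to $a'$. Move exactly $\phi(q,q')$ tokens along each finite entry and $l$ tokens along each infinite entry. Send the surplus of each infinite row along one of its infinite entries. The result realizes $a'$ at level $l$. It thus suffices to let $x_0$ realize $a_0$ at the level obtained from $k+|m_0|$ by applying $l\mapsto|Q|(l+K)$ a total of $r$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}]
We solve $(G'_s,G'_t,R)$ by a finite safety game. Environment and System alternately choose $a_0,b_0,a_1,b_1,\dots$, forming paths from initial vertices of $\Gamma_s$ and $\Gamma_t$. System must ensure $R(\val(a_n),\val(b_n))$ for all $n\ge1$.

Suppose that System wins this game. Its response writes $\#$ until Environment announces a configuration $x_0$. If this never happens, $R$ holds. Otherwise let $x_1=x_0$, and let $x_2,x_3,\dots$ be the successive new configurations of Environment. Each token moves fewer than $|Q|$ times, where $Q$ is Environment's poset, so the last index is at most $r=1+|x_0||Q|$. System translates this history into $\Gamma_s$ by Lemma~\ref{lem:pool}(1) and answers with its winning strategy. It translates the answers back by Lemma~\ref{lem:pool}(2) for this $r$, and keeps its tokens still in between. The final configurations satisfy $R$.

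Suppose that Environment wins. Then it can force a violation within a computable number $r$ of rounds, starting from some $a_0$. Its response announces at once the configuration $x_0$ given by Lemma~\ref{lem:pool}(2), and waits for System's announcement $y_0$. If none comes, $R$ fails. Otherwise Environment translates $y_0$ into $b_0$, obtains $a_1$ from its strategy, and moves to the corresponding $x_1$. In general, it stays on $x_n$ until System's current configuration $y$ satisfies $R(\val(x_n),\val(y))$. It then sets $y_n=y$, computes $b_n$ and $a_{n+1}$, and moves to $x_{n+1}$. No completed round of the safety game contains a violation. So Environment stays forever on some $x_n$ with $n\le r$, and the final configurations violate $R$.
\end{proof}

\section{Equal numbers of processes lead to undecidability}\label{sec:undec}

For $\FO[\sim]$, one can decide whether System wins on $(n_S,n_E,0)$ for some finite $n_S,n_E$~\cite{GL23}. By Theorem~\ref{th:main}, one can decide whether it wins on $(\omega,\omega,0)$. The situation changes if the two numbers are finite and tied to each other.

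\begin{theorem}\label{th:undec}
Given action alphabets and a sentence of $\FO[\sim]$, it is undecidable whether System wins
\begin{enumerate}
\item on $(n,n,0)$ for every $n\in\N$;
\item on $(n,n,0)$ for some $n\in\N$;
\item on $(n_S,n_E,\omega)$, for any fixed $n_S,n_E\in\N\cup\{\omega\}$.
\end{enumerate}
\end{theorem}

Environment will simulate a counter machine with piles of processes. The logic cannot see a process move between two large piles, so Environment can cheat. As in reductions for lossy machines~\cite{Mayr}, we make cheating consume a resource. System's processes serve only as a clock, which Environment outlasts only if it wastes nothing.

\subsection{Encoding a counter machine}

Our machines have three counters. A transition $t$ has a source state, a target state, an operation $\mathrm{inc}_i$ or $\mathrm{dec}_i$, and a set of counters other than $i$ that it tests for zero. An \emph{accepting run} is a nonempty run from the initial state to the final state that starts and ends with all counters at zero.

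The existence of an accepting run is undecidable, even when $\mathrm{inc}_i$ can never be directly followed by $\mathrm{dec}_i$. To see this, take a Minsky machine~\cite{Min} on counters $1$ and $2$. Attach the operation $\mathrm{inc}_3$ to each zero test, and insert $\mathrm{inc}_3$ after every other instruction. From the halting state, perform $\mathrm{inc}_3,\mathrm{inc}_1,\mathrm{dec}_3$, and enter a final state in which any counter may be decremented.

Build a graph with vertices $\circ$, $C_1,C_2,C_3$, $\bullet$, and three \emph{transition vertices} $t^1,t^2,t^3$ for each transition $t$. Its edges are
\[
\circ\to t^1\to t^2\to t^3\to C_i\ \text{ if $t$ performs }\mathrm{inc}_i,\qquad
C_i\to t^1\to t^2\to t^3\to\bullet\ \text{ if $t$ performs }\mathrm{dec}_i.
\]
Give $\circ$ height $0$, each $C_i$ height $4$, and $\bullet$ height $8$, so that every edge raises the height by one. Environment's actions are the vertices other than $\circ$. A process is \emph{at} a vertex $v$ if the actions it has performed are exactly the vertices, other than $\circ$, of some path from $\circ$ to $v$. If a process is at $v$ and later at $v'$, then there is a path from $v$ to $v'$.

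Environment's configuration is \emph{legal} if each of its processes is at a vertex, and the multiset $A$ of occupied transition vertices satisfies one of the following conditions.
\begin{itemize}
\item $A=\emptyset$, there is at least one process, and the processes are all at $\circ$ or all at $\bullet$.
\item $A=\{t^1\}$, and $C_j$ is empty for each counter $j$ tested by $t$. Moreover, if all other processes are at $\circ$, then $t$ starts in the initial state.
\item $A=\{t^2\}$.
\item $A=\{t^3\}$. Moreover, if $t$ is a decrement and all other processes are at $\bullet$, then $t$ ends in the final state.
\item $A=\{t^3,u^1\}$, where the transition $u$ starts in the target state of $t$.
\end{itemize}
The \emph{height} of a legal configuration is the sum of the heights of its processes. It is odd exactly when $A$ has the form $\{t^1\}$ or $\{t^3\}$. A \emph{full chain} for $n\ge1$ is a sequence $c_0,\dots,c_{8n}$ of legal configurations of $n$ processes, each obtained from the previous one by moving one process along one edge. It necessarily leads from all processes at $\circ$ to all at $\bullet$.

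\begin{lemma}\label{lem:chain}
The machine has an accepting run if and only if there is a full chain for some $n$.
\end{lemma}

\begin{proof}
Every edge has an end at a transition vertex. By inspection of the legal configurations, along a full chain $A$ must evolve as
\[
\emptyset,\ \{t_1^1\},\ \{t_1^2\},\ \{t_1^3\},\ \{t_1^3,t_2^1\},\ \{t_2^1\},\ \dots,\ \{t_l^3\},\ \emptyset,
\]
where $t_1,\dots,t_l$ are consecutive transitions from the initial to the final state. Each decrement takes from $C_i$ a process brought there by an earlier increment. So the counters stay nonnegative, and they end at zero. When $A=\{t^1\}$, the number of processes at $C_j$ is the value of counter $j$, for each $j$ that $t$ does not modify. So the zero tests are respected.

Conversely, an accepting run with $n$ increments gives such an evolution with $n$ processes. A decrement of counter $i$ always finds a process at $C_i$, because the previous transition, whose process has not yet arrived, is not $\mathrm{inc}_i$. The clause about the initial state applies only to $t_1$, and the clause about the final state only to $t_l$.
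\end{proof}

\subsection{System as a clock}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
System has actions $s_1,\dots,s_8$. A System process has height $h$ if the actions it has performed are exactly $s_1,\dots,s_h$. System's configuration is \emph{legal} if each of its processes has a height, at most one has odd height, and some process has height less than $8$. Its height is again the sum. Let $\varphi$ say:
\begin{center}
if Environment's configuration is legal, then so is System's,\\ and the two heights have the same parity.
\end{center}
This only requires counting, up to three, the processes with a given set of actions, so $\varphi\in\FO[\sim]$. On $(n,n,0)$ the configurations stabilize in every play, and $\varphi$ speaks about the final ones. System wins for $n=0$. We claim that for $n\ge1$, Environment wins if there is a full chain for $n$, and System wins otherwise.

Given a full chain, Environment stays on $c_j$ until System's configuration is legal with the parity of $j$, and then moves to $c_{j+1}$. By induction, System's height is at least $j$ at that moment. A legal System configuration has height less than $8n$. So Environment stays forever on some $c_j$, and $\varphi$ fails.

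Suppose there is no full chain. System raises its height by one whenever Environment's configuration is legal and the parities differ. It advances its process of odd height if there is one. It can do so $8n-1$ times while remaining legal. Environment's configurations at these moments, preceded by its initial one, are legal and alternate in parity, so their heights strictly increase. If there were $8n$ such moments, these heights would be $0,1,\dots,8n$, and the configurations would form a full chain. So System can always comply, and it wins.

With Lemma~\ref{lem:chain}, this proves (1). Neither strategy depends on who moves first, so exchanging the players and negating $\varphi$ proves (2).

For (3), we use a sentence that ignores all unshared processes. Give each player a new action \texttt{mark}, and give Environment a further action \texttt{go}. Let $Y_E$ and $Y_S$ be the sets of shared processes marked by each player. If \texttt{go} does not occur, the sentence requires $Y_E=Y_S$. If \texttt{go} occurs, it requires that either $Y_E\not\subseteq Y_S$, or $Y_E=Y_S$ and $\varphi$ holds. Here each player's configuration is read from its own original actions on the processes of $Y_E$.

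Suppose there is no full chain for any $n$. System copies all marks until it sees a block containing \texttt{go}, and marks nothing from then on. If \texttt{go} never occurs, it wins. Otherwise $Y_S$ is finite, of some size $n$, and System plays its strategy for $(n,n,0)$ on $Y_S$. It wins whether or not Environment marks further processes.

Suppose there is a full chain for $n$. Environment marks $n$ processes and waits until $Y_S=Y_E$. If that never happens, it wins. Otherwise it plays \texttt{go} and follows its strategy for $(n,n,0)$ on $Y_E$. It wins whether or not System marks further processes.
\end{proof}

\section{Conclusion}\label{sec:concl}

For every logic between $\FO[\sim]$ and $\MSO[\lesssim]$ and every fixed architecture, finite or infinite, the synthesis game is decidable if and only if finitely many processes are shared. A finite but unknown number of private processes can be handled as well. By contrast, once the two players have the same finite number of processes, one of them can count the moves of the other, and quantifying over that number is undecidable.

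Some cases are not covered by our proofs. We have not treated the finitary game with shared processes, nor the standard asynchronous game when the order of events on a shared process is visible. A common generalization of Theorems~\ref{th:main} and~\ref{th:fin} would add the quantifier ``for infinitely many processes'' to the logic. Finally, our programs observe the whole execution, as in~\cite{BBLS,GL23,GL24}. It remains to understand when they can be distributed over the processes.

\end{document}
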